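# Discounted Lewis Weights: Tight Trade-offs for Deterministic Streaming and Distributed $\ell_p$ Summaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Cormode, Dickens and Woodruff showed how to summarize an $n\times d$ matrix deterministically in the $\ell_p$ norm, in a stream or over a merge tree, with space $n^\gamma d$ and distortion $d^{O(1/\gamma)}$. For $p>2$ and polynomially bounded integer entries, we find the correct trade-off in both models, up to logarithmic factors. With space for about $m$ rows, the optimal streaming distortion is $\kappa=\sqrt d/m^{1/p}$. We attain it deterministically in polynomial time whenever $m\le d^{\lfloor p/2\rfloor}$, which is the whole range for even $p$. In the remaining range we come within a factor $d^{1/(4p)}$. Over a merge tree with $m\approx n^\gamma$ and $1/\gamma$ an integer, the optimal distortion is $\kappa^{1/\gamma}$. So the exponent $1/\gamma$ can be removed in a stream but not in the distributed model.

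## 1 Introduction

A tall matrix $A\in\mathbb R^{n\times d}$ is often too large to keep, although all that is needed from it is the function $x\mapsto\|Ax\|_p$. A small summary that approximates this function for every $x$ can replace $A$ in regression and related problems. If the summary is built deterministically, it never fails, even when the rows are chosen in response to earlier answers.

Cormode, Dickens and Woodruff [CDW18, Theorem 4.2] build such a summary in polynomial time. They replace each block of $n^\gamma$ rows by a $d\times d$ matrix and recurse up a tree. Each of the $O(1/\gamma)$ levels loses a factor $\mathrm{poly}(d)$. Ideally, one would have the best distortion that the space allows, with no dependence on the number of levels, in both the streaming and the distributed model. We show that this is possible in a stream and impossible over a tree.

**Summary of Results.** Write $p=2k+2\theta$, where $k$ is an integer and $0\le\theta<1$. The table is for $p>2$ and $d\le m\le d^{p/2}$. It omits logarithmic factors in the space, and also in the distortion in the last row.

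| | Model | Space | Distortion |
|---|---|---|---|
| [CDW18] | both | $n^\gamma d$ | $d^{O(1/\gamma)}$ |
| [WY22] | streaming | $d^2$ | $(d\log n)^{1/2-1/p}$ |
| [WY22], randomized | streaming | $md$ | $\sqrt d\,m^{-1/p}\log n$ |
| Theorem 4.1 | streaming | $md$, for $m\le d^k$ | $\sqrt d\,m^{-1/p}$ |
| Theorem 4.1 | streaming | $d^{p/2+1}$ | $d^{\theta(1-\theta)/p}\le d^{1/(4p)}$ |
| Corollary 5.2 | distributed | $md$, for $m\approx n^\gamma$ | $(\sqrt d\,m^{-1/p})^{1/\gamma}$, necessary and sufficient |

**Section 3** weights the rows of a stream while geometrically discounting the past. For every finite $p\ge1$, this already gives the offline Lewis bound $O(d^{|1/2-1/p|})$ in one pass, with no dependence on $n$ in the distortion.

**Section 4** gives the main algorithm. Its output is a seminorm. If the output must have the form $\|Tx\|_p$, as in [CDW18], we obtain distortion $O(d^{1/(2p)})$.

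**Section 5** proves that distortion compounds over the levels of a merge tree, whatever the nodes compute.

**Section 6** applies the summaries to regression. All proofs are in the Supplementary Material.

We do not reach the optimum in polynomial time in three cases:

- non-even $p>2$ with $m>d^k$;
- $p<2$;
- the distributed model when $\log_d m$ is not an integer.

Like [WY22], and unlike [CDW18], our streaming algorithms assume bounded integer entries.

**Comparison to Related Work.**

*Streaming:* the closest work is by Woodruff and Yasuda [WY22]. Our weights modify their online Lewis weights (see also [WY23]). We also use their pseudodeterminant argument and their reduction from $\ell_p$ to a smaller exponent, which goes back to [LT80]. Discounting costs a logarithmic factor in space and removes $n$ from the distortion. Randomized one-pass algorithms reach distortion $1+\varepsilon$ with about $d^{p/2}$ rows [WY23, WWXZ26].

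*Derandomization:* for even $r$, Schechtman [Sch11] sparsifies $\ell_r$ by applying [BSS12] to tensor powers. Combined with Lewis weights, this gives distortion about $d^{|p-r|/(2\max(p,r))}$ at the isolated sizes $m=d^{r/2}$. We fill in the sizes between these by using a ridge term, as in [CMM17]. By interpolating two moments, we also improve on every choice of $r$ for each non-even $p>2$. For $p=3$ our exponent is $1/12$, against $1/6$ in [WY22] and $1/8$ from $r=4$.

A preprint [CDFS26] announces deterministic polynomial-time $(1+\varepsilon)$-coresets for all $p$, using spectral barriers in the Lewis basis. Such barriers control a quadratic form, which by itself does not determine the $\ell_p$ norm. We have not verified this claim and do not use it. It would subsume our derandomization, but not our lower bound or the removal of $\log n$ from the trade-off.

*Lower bounds:* the bound for a single summary is due to Li, Wang and Woodruff [LWW21]; see also [WY22, Table 2]. Theorem 5.1 shows that this loss is paid again at every level of a merge tree.

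## 2 Preliminaries and Notation

The input $A\in\mathbb Z^{n\times d}$ has rows $a_1,\dots,a_n$ and entries of size $n^{O(1)}$, with $n\ge d\ge2$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $p$, and a tilde hides powers of $\log n$. We write $Q^+$ for the pseudoinverse of $Q$, and $\operatorname{pdet}Q$ for the product of its nonzero eigenvalues.

**Definition 2.1.** A summary of $A$ has *distortion* $\kappa$ if it determines a function $F$ with $\|Ax\|_p\le F(x)\le\kappa\|Ax\|_p$ for all $x\in\mathbb R^d$. It is an *$\ell_p$-subspace embedding* if $F(x)=\|Tx\|_p$ for a matrix $T$.

**Fact 1** (Khintchine's inequality; [ABI86]). For a uniform sign vector $\xi$ and $t\ge2$, we have $\mathbb E|\langle\xi,z\rangle|^t\le t^{t/2}\|z\|_2^t$. If the signs are only $(2\lceil p/2\rceil+2)$-wise independent, then $\mathbb E|\langle\xi,z\rangle|^p\asymp\|z\|_2^p$, and there are explicit sample spaces of size $d^{O(p)}$. Hence, given $Q\succeq0$, one can generate in polynomial time the rows of a matrix $T$ with $\|Tx\|_p\asymp(x^TQx)^{1/2}$.

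**Fact 2** ([BLM89, CP15]). For real $r\ge2$, every matrix with $d$ columns has a reweighted subset of $d^{r/2}\,\mathrm{poly}(\log d,1/\varepsilon)$ rows that preserves $\|Ax\|_r$ within $1\pm\varepsilon$ for all $x$. It can be found by exhaustive search. For even $r$ it can be found in deterministic polynomial time [BSS12, Sch11].

**Fact 3** (Lieb; see [Tro12, Corollary 3.3]). For a fixed symmetric $M$ and a bounded random symmetric $Z$, we have $\mathbb E\operatorname{tr}e^{M+Z}\le\operatorname{tr}e^{M+\log\mathbb Ee^Z}$.

**Fact 4** ([Tal95, Proposition 2.1.1]). If $S\subseteq\{\pm1\}^h$ has density $\delta$, then a uniform point is at Hamming distance at least $t$ from $S$ with probability at most $e^{-t^2/h}/\delta$.

### 2.1 Computation Models

**The Streaming Model.** The rows arrive one at a time and are read once. As in [CDW18], algorithms use exact real arithmetic, and space counts stored numbers.

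**The Distributed Summary Model.** The rows are held at the leaves of a given balanced tree. Each node computes a message from the messages of its children, and the message of the root is the summary. A mergeable summary [ACH+13] must work on every such tree.

Lower bounds count bits and allow unlimited computation. The final summaries of our algorithms can be rounded to $O(\log n)$ bits per number (Remark B.3), so the upper and lower bounds are comparable.

## 3 Weighting the Rows of a Stream

Lewis weights sum to $d$. Their online versions sum to $O(d\log n)$, and this total enters the distortion in [WY22]. We cut the stream into *epochs* of weight about $d$ and shrink the current quadratic form after each one. Each epoch then costs only the offline bound, and its influence on later epochs decays geometrically.

**Algorithm 1 (Discounted Lewis weights).** Start with $Q=0$. For each nonzero row $a_i$:

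1. Let $\tau=a_i^TQ^+a_i$ if $a_i\in\operatorname{range}Q$, and $\tau=\infty$ otherwise.
2. Set $w_i=\min(1,\tau^{p/2})$ and $b_i=w_i^{-1/p}a_i$. Update $Q\leftarrow Q+w_ib_ib_i^T$.
3. If the weights in the current epoch $e$ sum to at least $4d$, store $Q_e=Q$, set $Q\leftarrow Q/4$, and begin a new epoch.

At the end of the stream, store $Q_e=Q$ for the last epoch.

For a query $x$, put
$$q_e=(x^TQ_ex)^{1/2},\qquad \mu_{t,e}=\sum_{i\in e}w_i|\langle b_i,x\rangle|^t,\qquad \mu_{0,e}=\sum_{i\in e}w_i .$$
With $q_0=0$, the construction gives
$$\mu_{0,e}\le5d,\qquad \sum_e\mu_{p,e}=\|Ax\|_p^p,\qquad q_e^2=\tfrac14q_{e-1}^2+\mu_{2,e}.\tag{1}$$

**Lemma 3.1.** Let $1\le p<\infty$.

(a) From the insertion of row $i$ to the end of its epoch $e$, we have $b_ib_i^T\preceq Q\preceq Q_e$. In particular $|\langle b_i,x\rangle|\le q_e$.

(b) For all $x$, we have $\big(\sum_eq_e^p\big)^{1/p}\le2\max\{1,(5d)^{1/2-1/p}\}\,\|Ax\|_p$.

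(c) There are $O(\log n)$ epochs.

The stored matrices are already a summary.

**Theorem 3.2.** For every fixed $p\in[1,\infty)$, Algorithm 1 yields an $\ell_p$-subspace embedding with distortion $O(d^{|1/2-1/p|})$. It is deterministic, makes one pass, and uses $O(d^2\log n)$ space and $\mathrm{poly}(d)$ update time.

## 4 $\ell_p$-Subspace Embeddings in a Stream

For $p>2$, more space buys less distortion.

**Theorem 4.1.** Fix $p=2k+2\theta>2$ and let $d\le m\le d^{p/2}$. There is a deterministic one-pass algorithm with $\tilde O(md)$ space and $\mathrm{poly}(d,\log n)$ update time whose summary is a seminorm of distortion $O(\kappa)$, where
$$\kappa=\begin{cases}\sqrt d\,/\,m^{1/p}&\text{if } m\le d^k,\\[2pt] (d^{k+1}/m)^{\theta/p}&\text{if } m>d^k.\end{cases}$$
If updates may use unlimited computation, then $\kappa=\sqrt d/m^{1/p}$ is attained for all $m$.

Once $n$ exceeds $m$ by a sufficiently large polylogarithmic factor, every summary of $\tilde O(md)$ bits has distortion $\tilde\Omega(\sqrt d/m^{1/p})$. This is the case $L=1$ of Theorem 5.1. So the first line is optimal. The second line exceeds the optimum by the factor $(m/d^k)^{(1-\theta)/p}\le d^{1/(4p)}$.

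The algorithm keeps $\tilde O(m)$ reweighted rows from each epoch. An even moment $\mu_{t,e}$ is a quadratic form in $x^{\otimes t/2}$, so spectral methods can preserve it. Relative error would need about $d^{t/2}$ rows. We allow an additive error of order $(d/m)q_e^t$, which needs only $\tilde O(m)$ rows, and Lemma 3.1(b) bounds the total of these errors. The $p$-th moment is then estimated from one even moment below $p$, or from the two even moments on either side of it.

The same data give an embedding into $\ell_p$ itself.

**Theorem 4.2.** Fix $p=2k+2\theta>2$. In one deterministic pass, with $\tilde O(d^{p/2+1})$ space and $\mathrm{poly}(d,\log n)$ update time, one can compute an $\ell_p$-subspace embedding with distortion $O(d^\alpha)$. Here $\alpha=\theta(1-\theta^2)/p$ for $p<4$, and $\alpha=2\theta(1-\theta)/p$ for $p\ge4$. In both cases $\alpha\le1/(2p)$ and $\alpha<1/2-1/p$.

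## 5 Distributed Summaries

In a stream, every row is weighted against all the rows before it. A node in a tree knows nothing about the other subtrees, and this cannot be repaired later.

**Theorem 5.1.** Let $p\in[2,\infty]$, $N\ge2$, $L\ge1$ and $h=\lfloor(d-1)/L\rfloor\ge64\ln(6L)$. Consider the complete $N$-ary tree of depth $L$. Each leaf sends its parent one integer row with entries of absolute value at most $(6Ld^3)^L$. Each internal node, including the root, deterministically computes a message of $s\le Nh/(192L)$ bits. Then the worst-case distortion is at least
$$\left(\frac{\sqrt h}{2e\sqrt{p_0}\,(6LN)^{1/p}}\right)^{L},\qquad\text{where } p_0=\min\{p,\ln(6LN)\}.$$

A node that compresses $N$ sign vectors must lose information in most directions. We hide the direction that matters inside a large random shear of the coordinates. To the eventual query, the whole subtree then looks like a single row of uncertain length. The parent receives $N$ such rows, and the uncertainties multiply.

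For $p>2$, the theorem shows that passing $\tilde O(d^2)$ bits up a tree of constant depth $L$ and fan-in at least $d^{1+\Omega(1)}$ costs $\tilde\Omega(d^{(1/2-1/p)L})$. So no other choice of $d\times d$ messages removes the exponent $1/\gamma$ from [CDW18]. For larger messages, the bound matches what Hölder's inequality gives.

**Corollary 5.2.** Fix $2\le r<p\le\infty$ and an integer $L\ge1$, and let $m=d^{r/2}$. Consider deterministic summaries of $\tilde O(md)$ bits merged along a balanced binary tree.

(a) For every $n$, distortion $O(n^{1/r-1/p})$ is achievable. If $r$ is even, it is achievable in polynomial time.

(b) For some $n=\tilde\Theta(m^L)$, distortion $\tilde\Omega(n^{1/r-1/p})=\tilde\Omega\big((\sqrt d/m^{1/p})^L\big)$ is necessary.

Part (a) is the standard merge-and-reduce bound, and part (b) is new. Put $\gamma=1/L$, so that $m\approx n^\gamma$. Up to logarithmic factors, the optimal distortion is then $d^{1/2}n^{-\gamma/p}$ in a stream and $d^{1/(2\gamma)}n^{-1/p}$ over a tree.

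## 6 Application: $\ell_p$-Regression

**$\ell_p$-Regression Problem.** Given $A$ and a bounded integer vector $y$, minimize $\|Ax-y\|_p$ over $x\in\mathbb R^d$.

**Corollary 6.1.** Within the space and update time of Theorem 4.1, this problem can be solved deterministically in one pass with approximation factor $O(\kappa)$. The query is a convex program of size $\mathrm{poly}(d,\log n)$. In particular, space $\tilde O(d^{p/2+1})$ gives a factor $O(d^{1/(4p)})$.

# Supplementary Material

## A Proofs for Section 3

**Proof of Lemma 3.1.** (a) If $\tau\le1$, then $b_i\in\operatorname{range}Q$ and $b_i^TQ^+b_i=1$, so $b_ib_i^T\preceq Q$ before the update. Otherwise $w_i=1$, and the inequality holds after the update. Within an epoch, $Q$ only grows.

(b) Let $p\ge2$. By (1) and Hölder's inequality,
$$q_e\le\tfrac12q_{e-1}+\mu_{2,e}^{1/2}\le\tfrac12q_{e-1}+(5d)^{1/2-1/p}\mu_{p,e}^{1/p}.$$
Take the $\ell_p$ norm over $e$ and rearrange.

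Let $p<2$. By (a), $\mu_{2,e}\le q_e^{2-p}\mu_{p,e}$. Since $q_{e-1}/2\le q_e$, equation (1) gives
$$q_e^2\le q_e^{2-p}\big((q_{e-1}/2)^p+\mu_{p,e}\big).$$
Hence $q_e^p\le\frac12q_{e-1}^p+\mu_{p,e}$. Summing over $e$ gives $\sum_eq_e^p\le2\|Ax\|_p^p$.

(c) We track $\operatorname{pdet}Q$, which starts at $1$. The range of $Q$ is the span of the rows seen so far.

- A row in the range multiplies $\operatorname{pdet}Q$ by $1+w_ib_i^TQ^+b_i\ge1+w_i\ge2^{w_i}$.
- A row outside the range has weight $1$. It multiplies $\operatorname{pdet}Q$ by its squared distance from the range. There are at most $d$ such rows. The product of their factors is their Gram determinant, which is a positive integer.
- Dividing $Q$ by $4$ divides $\operatorname{pdet}Q$ by at most $4^d$.

If epoch $E$ is complete, it follows that
$$\operatorname{pdet}Q_E\ge2^{4dE-d}\,4^{-d(E-1)}\ge2^{2dE}.$$
By (b), $\|Q_E\|\le n^{O(1)}$, so $\operatorname{pdet}Q_E\le n^{O(d)}$. Thus $E=O(\log n)$. ∎

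**Proof of Theorem 3.2.** For $p\ge2$ we have $\mu_{p,e}\le q_e^{p-2}\mu_{2,e}\le q_e^p$. For $p<2$, Hölder's inequality gives $\mu_{p,e}\le(5d)^{1-p/2}q_e^p$. By Lemma 3.1(b), a multiple of $(\sum_eq_e^p)^{1/p}$ therefore has distortion at most $2(5d)^{|1/2-1/p|}$. Apply Fact 1 to each $Q_e$ and stack the resulting matrices. Lemma 3.1(c) bounds the space. ∎

## B Proofs for Section 4

The first lemma is a derandomized matrix Chernoff bound in the manner of [WX08, Tro12]. We prove the form that we need.

**Lemma B.1.** Let $X_1,\dots,X_N$ and $H$ be positive semidefinite $D\times D$ matrices with $\sum_iX_i\preceq H$ and $X_i\preceq\sigma_iH$, where $\sigma_i>0$. Let $0<\varepsilon\le1$. In deterministic polynomial time one can find $s_i\ge0$, at most $8\varepsilon^{-2}\ln(8D)\sum_i\sigma_i$ of them nonzero, such that
$$-\varepsilon H\preceq\sum_i(s_i-1)X_i\preceq\varepsilon H.$$

*Proof.* Put
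$$\rho=\frac{\varepsilon^2}{4\ln(8D)},\qquad \lambda=\frac{\varepsilon}{2\rho},\qquad \pi_i=\min(1,\sigma_i/\rho),\qquad Y_i=(H^+)^{1/2}X_i(H^+)^{1/2}.$$
Suppose that $s_i=1/\pi_i$ with probability $\pi_i$ and $s_i=0$ otherwise, and let $Z_i=(s_i-1)Y_i$. Then $\mathbb EZ_i=0$, $\|Z_i\|\le\rho$ and $\mathbb EZ_i^2\preceq\rho Y_i$. We have $e^z\le1+z+z^2$ on $[-1,1]$, and the logarithm is operator monotone. Hence $\log\mathbb Ee^{\pm\lambda Z_i}\preceq\lambda^2\rho Y_i$.

Once $s_1,\dots,s_j$ are fixed, define
$$\Psi_j=e^{-\lambda\varepsilon}\sum_{\pm}\operatorname{tr}\exp\Big(\pm\lambda\sum_{i\le j}Z_i+\lambda^2\rho\sum_{i>j}Y_i\Big)+\frac{\#\{i\le j:s_i\ne0\}+\sum_{i>j}\pi_i}{2\sum_i\pi_i}.$$
Since $\sum_iY_i\preceq I$, we have $\Psi_0\le2De^{-\varepsilon^2/(4\rho)}+\frac12=\frac34$. By Fact 3 and the monotonicity of $\operatorname{tr}\exp$, the expectation of $\Psi_j$ over $s_j$ is at most $\Psi_{j-1}$.

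Choose each $s_j$ among its possible values to minimize $\Psi_j$. Then $\Psi_N<1$, even if each $\Psi_j$ is evaluated only to within $1/(10N)$. This gives $\|\sum_iZ_i\|\le\varepsilon$, with at most $2\sum_i\pi_i$ nonzero multipliers. ∎

**Lemma B.2.** Let $d\le m\le d^{p/2}$ and $r=2\lceil\log_dm\rceil$. Alongside Algorithm 1, one can deterministically maintain weights $w_i'\ge0$, with $\tilde O(m)$ of them nonzero, using $\tilde O(md)$ space and $\mathrm{poly}(d,\log n)$ update time. The moments $\mu'_{t,e}$ defined by these weights satisfy $\mu'_{0,e}\le10d$ and, for all $x$ and all even $t\in[2,r]$,
$$\mu_{t,e}\le2\mu'_{t,e}+\frac d{5m}q_e^t,\qquad\mu'_{t,e}\le2\mu_{t,e}+\frac d{5m}q_e^t.$$

*Proof.* Fix an epoch $e$, and put $M=100m$ and $\varepsilon=1/(6\log_2n)$. For a set of rows of this epoch with weights $u_i>0$, write
$$U=\sum_iu_i,\qquad\nu_t=\sum_iu_i\Big(|\langle b_i,x\rangle|^t+\frac{q_e^t}M\Big).$$
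Both quantities are additive over disjoint sets.

*The reduce step.* With the current matrix $Q$, let
$$X_i=u_i\bigoplus_{j=0}^{r/2}(b_ib_i^T)^{\otimes j},\qquad H=\sum_iX_i+\frac UM\bigoplus_{j=0}^{r/2}Q^{\otimes j}.$$
These matrices have dimension $D\le2d^{r/2}\le2md$. By Lemma 3.1(a), $X_i\preceq(Mu_i/U)H$. So Lemma B.1 applies with $\sum_i\sigma_i=M$, and replacing $u_i$ by $s_iu_i$ leaves $\tilde O(m)$ rows.

Block $j=0$ shows that $U$ changes by at most $2\varepsilon U$. Now test block $j=t/2$ on $x^{\otimes j}$. Since $Q\preceq Q_e$, the sum $\sum_iu_i|\langle b_i,x\rangle|^t$ changes by at most $\varepsilon\nu_t$. Thus $U$ and every $\nu_t$ change by a factor within $1\pm3\varepsilon$.

*The merge step.* Each new row forms a set of level $0$. Two sets of the same level in the same epoch are united and reduced, giving one set of the next level. There are at most $\log_2n$ levels of reduction. So the totals of $U$ and $\nu_t$ over the epoch are preserved within a factor $2$.

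This gives $\mu'_{0,e}\le10d$ and $\mu_{t,e}\le2(\mu'_{t,e}+10d\,q_e^t/M)$, which is the first inequality. The second follows in the same way. There are $O(\log^2n)$ sets over all epochs.

*Working space.* No $D\times D$ matrix has to be stored. Multiplying a vector by $X_i$ or $H$ takes $O(D)$ space. So does applying $H^+$ on the range of $H$, by conjugate gradients.

Each trace in $\Psi_j$ equals $\operatorname{tr}\exp(H^+X)$, where $X$ is a known linear combination of the $X_i$. The eigenvalues of $H^+X$ are real and bounded by $\mathrm{poly}(d,\log n)$. A Taylor polynomial of polynomial degree, applied to one basis vector at a time, therefore gives the required accuracy. ∎

**Proof of Theorem 4.1.** Run Algorithm 1 together with Lemma B.2. Fix an epoch and drop its subscript. Define
$$\Lambda=d^{1-p/2}q^p,\qquad\phi=(\mu_p+\Lambda)^{1/p},\qquad g_t=\Big(\mu'_t+\frac dmq^t\Big)^{1/t}\quad(t=2,4,\dots,r).$$
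Each $g_t$ is a seminorm in $x$ that the summary determines. By Lemma B.2,
$$g_t^t\asymp\mu_t+\frac dmq^t.\tag{2}$$
By (1) and Lemma 3.1(b), $\sum_e\phi_e^p\asymp\|Ax\|_p^p$. It therefore suffices to find, for each epoch, a seminorm $F_e$ with
$$\mu_p^{1/p}\lesssim F_e\lesssim\kappa\phi.\tag{3}$$
The output is then a constant multiple of $(\sum_eF_e^p)^{1/p}$.

We first show that
$$g_t^t\lesssim d^{1-t/p}\Big(1+\frac{d^{t/2}}m\Big)\phi^t.\tag{4}$$
The definition of $\phi$ gives $q\le d^{1/2-1/p}\phi$, which bounds the second term in (2). For $t\le p$, Hölder's inequality gives $\mu_t\le(5d)^{1-t/p}\phi^t$. For $t>p$, Lemma 3.1(a) gives
$$\mu_t\le q^{t-p}\mu_p\le d^{1-t/p}\,d^{(t-p)/2}\phi^t.$$
Here $d^{(t-p)/2}\le d^{t/2}/m$, because $m\le d^{p/2}$. This proves (4).

*Case 1: $m\le d^k$.* Here $r\le p$. Take $F_e=(m/d)^{1/r-1/p}g_r$. Since $q\le(m/d)^{1/r}g_r$,
$$\mu_p\le q^{p-r}\mu_r\lesssim(m/d)^{(p-r)/r}g_r^p=F_e^p.$$
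Since $m\le d^{r/2}$, inequality (4) gives
$$F_e\lesssim(m/d)^{1/r-1/p}\,d^{1/r-1/p}\,(d^{r/2}/m)^{1/r}\,\phi=\sqrt d\,m^{-1/p}\phi.$$
So (3) holds.

*Case 2: $m>d^k$.* Here $\theta>0$ and $r=2k+2$. Put $a=2k(1-\theta)/p$ and $G=g_{2k}^{\,a}\,g_{2k+2}^{\,1-a}$, so that
$$G^p=(g_{2k}^{2k})^{1-\theta}(g_{2k+2}^{2k+2})^\theta.$$
We have $p=(1-\theta)2k+\theta(2k+2)$. Hence Hölder's inequality, (2) and (4) give
$$\mu_p\le\mu_{2k}^{1-\theta}\mu_{2k+2}^\theta\lesssim G^p\lesssim(d^{k+1}/m)^\theta\phi^p.\tag{5}$$
In the last step, the two factors $d^{1-t/p}$ cancel.

It remains to replace $G$ by a seminorm. For $\lambda>0$, let
$$G_\lambda=\max(\lambda^{a-1}g_{2k},\ \lambda^ag_{2k+2}).$$
This seminorm is at least $G$. It is at most $2G$ when $\lambda$ is within a factor $2$ of $g_{2k}/g_{2k+2}$.

Since $\mu_t\le q^{t-2}\mu_2\le q^t$, we have $(d/m)^{1/t}q\le g_t\lesssim q$. So either both $g_t$ vanish, or their ratio lies between $m^{-O(1)}$ and $m^{O(1)}$. Let $\lambda$ range over the $O(\log m)$ powers of two that cover this interval, and set
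$$F_e(x)=\inf\Big\{\sum_\lambda G_\lambda(x_\lambda):\ \sum_\lambda x_\lambda=x\Big\}.$$
This is a seminorm with $F_e\le2G$. The triangle inequality for the seminorm $\mu_p^{1/p}$, together with (5), gives $\mu_p^{1/p}\lesssim F_e$. So (3) holds.

*Unlimited computation.* Take the real number $r=2\log_dm\in[2,p]$. In the reduce step, apply Fact 2 to the rows $u_i^{1/r}b_i$ with $\varepsilon=\Theta(1/\log n)$. This keeps $\tilde O(m)$ rows and gives $\mu_r'\asymp\mu_r$. So (2) and (4) hold for $t=r$, and these are all that Case 1 uses. ∎

**Proof of Theorem 4.2.** Take $m=d^{p/2}$ and $K=d^{\theta(1-\theta)}$, and let $\psi=(\mu'_p+\Lambda)^{1/p}$. By Fact 1, any known nonnegative combination of the $\mu'_{p,e}$ and the $\Lambda_e$ equals $\|Tx\|_p^p$ up to constant factors, for an explicit $T$.

If $\theta=0$, then $\psi=g_p\asymp\phi$ by (2), and we are done.

Let $\theta>0$. The proof of (5) used only (2), the bound $\mu_0\lesssim d$, and $|\langle b_i,x\rangle|\le q$. All three also hold for the weights $w_i'$. Moreover, $G^p\ge(d/m)q^p=\Lambda$. Hence
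$$\phi^p\lesssim G^p\lesssim K\psi^p,\qquad\psi^p\lesssim G^p\lesssim K\phi^p.\tag{6}$$
So $K\sum_e\psi_e^p$ yields an embedding with distortion $O(K^{2/p})$. This is the claim for $p\ge4$.

For $p<4$ we have $k=1$ and $\Lambda=d^{-\theta}q^p$. Also $g_2^2\lesssim q^2$, and $g_4^4=\mu_4'+d^{-\theta}q^4\le q^{4-p}\psi^p$. The weighted AM–GM inequality and (6) now give
$$\phi^p\lesssim G^p\lesssim q^{p(1-\theta)}\psi^{p\theta}=K\Lambda^{1-\theta}\psi^{p\theta}\le K^{1+\theta}\Lambda+K^\theta\psi^p\lesssim K^{1+\theta}\phi^p.$$
So $\sum_e(K^{1+\theta}\Lambda_e+K^\theta\psi_e^p)$ yields an embedding with distortion $O(K^{(1+\theta)/p})$. ∎

**Remark B.3 (Rounding the summary).** Also keep the integer matrix $\Gamma=A^TA$. At the end of the stream, express every $Q_e$ and every retained $b_i$ in the coordinates $\Gamma^{1/2}x$. By Lemma 3.1, all entries are then at most $n^{O(1)}$, as are the weights.

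Round these numbers to within $n^{-C}$, keeping the matrices positive semidefinite. This changes each $g_t^t$ and $q_e^t$ by at most $n^{-C+O(1)}\|Ax\|_2^t$. For a large constant $C$, the effect on the estimate is negligible compared with $\|Ax\|_p$.

## C Proofs for Section 5

**Proof of Theorem 5.1.** Number the levels from $0$ at the leaves to $L$ at the root. Put
$$\eta=\frac1{6L},\qquad\beta=e\sqrt{p_0h}\,(N/\eta)^{1/p},\qquad V_\ell=(6Ld^3)^{L-\ell},\qquad d_\ell=1+(L-\ell)h.$$
We use only the first $d_0\le d$ columns.

Let $\mathcal C_\ell$ be the set of $d_\ell\times h$ matrices with entries in $\{1,\dots,6Ld^2V_\ell\}$. Draw $C_\ell\in\mathcal C_\ell$ uniformly and independently for $\ell=1,\dots,L$. Define linear maps $P_\ell:\mathbb R^{d_0}\to\mathbb R^{d_\ell}$ by
$$P_0=I,\qquad P_\ell=\begin{bmatrix}-C_\ell& I\end{bmatrix}P_{\ell-1}.$$

A *filling* of a node assigns to each leaf below it an integer row with entries at most $V_0$ in absolute value. A *label* at level $\ell$ is a vector $v\in\mathbb Z^{d_\ell}$ with $\|v\|_\infty\le V_\ell$.

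Let $u$ be a node and $v$ a label, both at level $\ell$. Call $(u,v)$ *ambiguous* if $u$ has two fillings $(a_i^-)$ and $(a_i^+)$ that produce the same message at $u$ and satisfy
$$P_\ell\,a_i^\pm=c_i^\pm v,\qquad\|c^-\|_p\le\beta^\ell,\qquad\|c^+\|_\infty\ge(h/2)^\ell$$
for some real vectors $c^\pm$. We call these fillings *light* and *heavy*. Ambiguity depends only on $C_1,\dots,C_\ell$.

**Claim.** Every fixed pair $(u,v)$ at level $\ell$ is ambiguous with probability at least $1-5\ell\eta$.

The claim implies the theorem. For some choice of the matrices, the root is ambiguous with the label $1\in\mathbb Z$. Take $x=P_L^T\in\mathbb R^{d_0}$. Then two inputs $A^\pm$ have the same summary, while $\|A^-x\|_p\le\beta^L$ and $\|A^+x\|_p\ge(h/2)^L$. So the distortion is at least $(h/(2\beta))^L$.

We prove the claim by induction on $\ell$. At a leaf, take $a^\pm=v$. Now fix $(u,v)$ at level $\ell\ge1$, and let $u_1,\dots,u_N$ be the children of $u$.

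*Step 1: many children have many ambiguous labels.* Fix $C'\in\mathcal C_\ell$. For each $z\in\{\pm1\}^h$, the vector $(z,C'z)$ is a label at level $\ell-1$. Let $Z_j$ be the set of $z$ for which $(u_j,(z,C'z))$ is ambiguous, and let
$$J=\{j:|Z_j|\ge\eta2^h\}.$$
By induction, the fraction of pairs $(j,z)$ with $z\in Z_j$ has expectation at least $1-5(\ell-1)\eta$. If $|J|<\eta N$, this fraction is below $2\eta$. Hence
$$\Pr\big[|J|\ge\eta N\big]\ge1-5(\ell-1)\eta-2\eta.\tag{7}$$

*Step 2: the node is uncertain in most directions.* Fix also $C_1,\dots,C_{\ell-1}$, and suppose that $|J|\ge\eta N$. For each $j\in J$ and $z\in Z_j$, fix a light and a heavy filling that witness the ambiguity.

Each tuple $(z_j)\in\prod_{j\in J}Z_j$ defines a filling of $u$. It uses the corresponding light filling under $u_j$ for $j\in J$, and zero rows elsewhere. Let $\mathcal F$ be a largest set of tuples that produce the same message at $u$. Then
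$$|\mathcal F|\ge2^{-s}(\eta2^h)^{|J|}.$$
The set $\mathcal F$ lies in the product of its coordinate projections. So for some $j^*\in J$, its projection $S$ on coordinate $j^*$ has density at least $\eta2^{-s/|J|}\ge\eta2^{-h/32}$.

Fix a tuple $(z_j^-)\in\mathcal F$. Let $Y(C')$ be the set of $y\in\{\pm1\}^h$ for which
$$\big\|(\langle z_j^-,y\rangle)_{j\in J}\big\|_p\le\beta\qquad\text{and}\qquad\max_{z\in S}\langle z,y\rangle\ge h/2.$$
For uniform $y$, each condition fails with probability at most $\eta$:

- We have $2\le p_0\le p$, and Fact 1 gives $\mathbb E\sum_j|\langle z_j^-,y\rangle|^{p_0}\le N(p_0h)^{p_0/2}\le\eta\beta^{p_0}$. Markov's inequality and $\|\cdot\|_p\le\|\cdot\|_{p_0}$ handle the first condition.
- If the second condition fails, then $y$ is at Hamming distance more than $h/4$ from $S$. By Fact 4, this has probability at most $e^{-h/16}2^{h/32}/\eta\le e^{-h/32}/\eta\le\eta$.

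Put $Y(C')=\emptyset$ if $|J|<\eta N$ or if $C'\notin\mathcal C_\ell$. Make all the choices above by a fixed rule. Then $Y(C')$ is determined by $C'$ and $C_1,\dots,C_{\ell-1}$.

*Step 3: hiding the direction.* Let $y$ be uniform and independent of all the matrices. By (7) and Step 2,
$$\Pr[y\in Y(C_\ell)]\ge1-5(\ell-1)\eta-4\eta.$$
For fixed $y$, adding $vy^T$ shifts each of the at most $d^2$ entries of $C_\ell$ by an integer of size at most $V_\ell$. So $C_\ell+vy^T$ is within total variation distance $d^2V_\ell/(6Ld^2V_\ell)=\eta$ of $C_\ell$. Therefore
$$\Pr[y\in Y(C_\ell+vy^T)]\ge1-5\ell\eta.$$

*Step 4: this event makes $(u,v)$ ambiguous.* Suppose that $y\in Y(C')$, where $C'=C_\ell+vy^T$. If a row $a$ satisfies $P_{\ell-1}a=c\,(z,C'z)$, then
$$P_\ell\,a=c\,(C'-C_\ell)z=c\,\langle z,y\rangle\,v.\tag{8}$$
For the light filling of $u$, take the filling defined by $(z_j^-)$. By (8), its coefficient vector has $\ell_p$ norm at most $\beta^{\ell-1}\cdot\beta$.

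For the heavy filling, choose $(z_j^+)\in\mathcal F$ with $\langle z^+_{j^*},y\rangle\ge h/2$. Take the filling defined by this tuple, and replace the light filling under $u_{j^*}$ by its heavy partner. The message of $u_{j^*}$ does not change. So the message of $u$ is still the one common to $\mathcal F$. By (8), $P_\ell$ maps every row to a multiple of $v$, and some coefficient has absolute value at least $(h/2)^{\ell-1}\cdot h/2$. This proves the claim. ∎

**Proof of Corollary 5.2.** (a) At each node, apply Fact 2 with $\varepsilon=\Theta(1/\log n)$. The message consists of $\tilde O(m)$ input rows, with weights rounded to $O(\log n)$ bits. The root learns $\|Ax\|_r$ up to a constant factor, and
$$\|Ax\|_p\le\|Ax\|_r\le n^{1/r-1/p}\|Ax\|_p.$$

(b) Suppose that messages have at most $md\log^cn$ bits. Let $N$ be a power of two of order $m\log^{c+1}d$, and let $n=N^L$. Keeping every $(\log_2N)$-th level of the binary tree gives a protocol on the complete $N$-ary tree of depth $L$.

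For large $d$, the hypotheses of Theorem 5.1 hold. The entries are at most $n^{O(1)}$, because $N\ge d$. The theorem gives distortion $\tilde\Omega((\sqrt d/m^{1/p})^L)$. Finally, $\sqrt d=m^{1/r}$. ∎

## D Proof for Section 6

**Proof of Corollary 6.1.** Apply Theorem 4.1 to $[A,\,y]$. Replacing $d$ by $d+1$, and $m$ by $\max(m,d+1)$, affects only constants. Let $\hat x$ minimize the convex function $x\mapsto F(x,-1)$. In Case 2, the vectors $x_\lambda$ are additional variables of the program. For every $x$,
$$\|A\hat x-y\|_p\le F(\hat x,-1)\le F(x,-1)\le O(\kappa)\,\|Ax-y\|_p.\qquad∎$$
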